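\documentclass{article}
\title{An elementary determination of the singular locus\\ of Lauricella's $F_C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}

\def\pd#1{\partial_{#1}}
\def\QED{ Q.E.D. \bigbreak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Sing}{\operatorname{Sing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We give a short, self-contained proof of the theorem of
Hattori and Takayama on the singular locus of Lauricella's system $F_C$,
for all values of the parameters. One argument with leading monomials in the
Weyl algebra treats every component of the locus at once.

\section{Introduction}

Fix $m\geq 1$ and write $D$ for the Weyl algebra
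$\C\langle x_1,\ldots,x_m,\pd{1},\ldots,\pd{m}\rangle$.
A nonzero $p\in D$ has a unique expansion
$p=\sum c_{\alpha\beta}x^\alpha\partial^\beta$.
Its order $\ord(p)$ is the largest $|\beta|=\beta_1+\cdots+\beta_m$ that
occurs, and its principal symbol is
\[
\sigma(p)=\sum_{|\beta|=\ord(p)}c_{\alpha\beta}\,x^\alpha\xi^\beta
\ \in\ \C[x,\xi].
\]
The Leibniz rule gives $\sigma(pq)=\sigma(p)\sigma(q)$.
The symbols of the nonzero elements of a left ideal $I$ generate its
characteristic ideal, whose zero set in $\C^{2m}$ is the characteristic
variety $\Ch(I)$. A point $x\in\C^m$ belongs to the singular locus $\Sing(I)$
when $(x,\xi)\in\Ch(I)$ for some $\xi\neq0$
(these notions are treated in \cite[Chapter 1]{SST}).
Directly from the definition,
\begin{equation}\label{eq:monotone}
I\subseteq J\quad\Longrightarrow\quad \Sing(J)\subseteq\Sing(I).
\end{equation}

Let $a,b,c_1,\ldots,c_m$ be arbitrary complex numbers. With the notation
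$\theta_i=x_i\pd{i}$ and $\theta=\theta_1+\cdots+\theta_m$,
Lauricella's system $F_C$ is the left ideal $I(m)$ with generators
\[
\ell_i=\theta_i(\theta_i+c_i-1)-x_i(\theta+a)(\theta+b),
\qquad i=1,\ldots,m.
\]
Our goal, reached in Theorem \ref{th:main}, is the equality $\Sing(I(m))=S$,
where $S\subset\C^m$ is the zero set of the polynomial
\begin{equation}\label{eq:S}
x_1\cdots x_m\prod_{\varepsilon\in\{-1,1\}^m}
\left(1+\varepsilon_1\sqrt{x_1}+\cdots+\varepsilon_m\sqrt{x_m}\right).
\end{equation}
Section \ref{sec:upper} gives the easy inclusion $\Sing(I(m))\subseteq S$.
For the other one, (\ref{eq:monotone}) allows us to enlarge the ideal.
In Section \ref{sec:char} we cancel the factor $x_i$ from $\ell_i$, take
differences, and weight the variables so that the $m$ new generators have
pairwise coprime leading monomials. This yields the characteristic ideal of
the larger ideal over all of $\C^m$. Section \ref{sec:main} then exhibits a
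characteristic vector at each point of $S$.

The theorem is due to Hattori and Takayama \cite{HT}, who attribute the easy
inclusion to Kaneko and to Yoshida. Their proof uses a Gr\"obner basis in the
coordinates $1/x_i$ for the torus. For the coordinate hyperplanes it uses a
second Gr\"obner basis in the homogenized Weyl algebra, its syzygies, and a
theorem of Kashiwara on cohomological solutions.
The simplest earlier proof we know is Nakayama's \cite{N}, which is written out
for $F_A$ and indicated for $F_C$. It keeps the coordinates $1/x_i$ for the
torus, and treats the hyperplanes by a Gr\"obner basis over the convergent
power series at the origin. It thus needs two rings with two monomial orders,
Buchberger's criterion in each, the theorems relating such bases to
characteristic varieties, and a determinant computation.
The proof below works in $D$ alone, with one order. It computes no $S$-pair or
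determinant and quotes no theorem.

Several ingredients have precedents. The combination of coprime leading
monomials with a commutation relation is Nakayama's idea
\cite[Section 2]{N}, and our Proposition \ref{prop:char} is a form of this
product criterion, proved directly. For the related use of commuting operators
and regular sequences of symbols, see Adolphson \cite{A} and Sadykov \cite{Sa}.
Kaneko, Matsumoto, Ohara and Terasoma \cite{KMOT} take the same differences at
the level of symbols, on a covering of the torus; they find the singular locus
of a generalization of $F_C$ under non-integrality conditions on the
parameters. The operators $B_i-B_j$ below also occur in the banana $D$-module
\cite{BFGMT}. What we add is the passage to the larger ideal together with the
order of Section \ref{sec:char}, which makes a single global argument possible.

\section{A hypersurface containing the singular locus}\label{sec:upper}

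Setting $t_i=-\varepsilon_i\sqrt{x_i}$ in (\ref{eq:S}), we see that $x\in S$
if and only if some $x_i$ is zero or
\begin{equation}\label{eq:t}
x=(t_1^2,\ldots,t_m^2)\quad\mbox{for some $t\in\C^m$ with }\ t_1+\cdots+t_m=1.
\end{equation}
Throughout, $s$ stands for $\sigma(\theta)=x_1\xi_1+\cdots+x_m\xi_m$, so that
$\sigma(\ell_i)=x_i(x_i\xi_i^2-s^2)$.

\begin{proposition}\label{prop:upper}
{\rm (Kaneko, Yoshida; see \cite{HT})}
We have $\Sing(I(m))\subseteq S$.
\end{proposition}

{\it Proof}\/.
Let $(x,\xi)\in\Ch(I(m))$ with $\xi\neq0$. We may assume that no $x_i$ is zero.
Then $x_i\xi_i^2=s^2$ for all $i$, and $s\neq0$ because $\xi\neq0$.
The numbers $t_i=x_i\xi_i/s$ satisfy (\ref{eq:t}).
\QED

\section{The characteristic ideal of a larger system}\label{sec:char}

Put $B_i=(\theta_i+c_i)\pd{i}=x_i\pd{i}^2+c_i\pd{i}$ and
$T(\theta)=(\theta+a)(\theta+b)$, so that $\ell_i=x_i(B_i-T(\theta))$.
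Let $J(m)$ be the left ideal generated by the $m$ operators $B_i-T(\theta)$.
It contains $I(m)$, and it is also generated by
\[
P_i=B_i-B_m\quad(i<m),\qquad P_m=T(\theta)-B_m.
\]
The symbols of these operators are
\begin{equation}\label{eq:symbols}
\sigma(P_i)=x_i\xi_i^2-x_m\xi_m^2\quad(i<m),\qquad
\sigma(P_m)=s^2-x_m\xi_m^2.
\end{equation}

\begin{proposition}\label{prop:comm}
If $i<k$, then $P_iP_k\in DP_i$.
\end{proposition}

{\it Proof}\/.
The $B_j$ involve separate variables, so they commute. This settles the case
$k<m$. From $\pd{j}\theta=(\theta+1)\pd{j}$ we get
$B_j\theta=(\theta+1)B_j$ for every $j$. Hence
$P_iP_m=(T(\theta+1)-B_m)P_i$.
\QED

Give weight $2$ to each of $\xi_1,\ldots,\xi_{m-1}$, weight $3$ to $x_m$, and
weight $0$ to all other variables. We compare monomials $x^\alpha\xi^\beta$
first by $|\beta|$, then by weight, and finally lexicographically.
This is a well-ordering compatible with multiplication.
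For nonzero $p\in D$, let $\lm(p)$ be the largest monomial of $\sigma(p)$.
Then $\lm(pq)=\lm(p)\lm(q)$. Since $|\beta|$ is compared first, $\lm(p)$ is
also the largest monomial of the whole expansion of $p$, with $\xi$ written
for $\partial$.

For $i<m$, the monomial $x_i\xi_i^2$ outweighs $x_m\xi_m^2$ (as $4>3$), while
$x_m\xi_m$ outweighs $x_i\xi_i$ (as $3>2$). Therefore (\ref{eq:symbols}) gives
\[
\lm(P_i)=x_i\xi_i^2\quad(i<m),\qquad \lm(P_m)=x_m^2\xi_m^2 .
\]
No two of these monomials share a variable.

\begin{proposition}\label{prop:char}
The symbols $\sigma(P_1),\ldots,\sigma(P_m)$ generate the characteristic ideal
of $J(m)$.
\end{proposition}

{\it Proof}\/.
Put $J_k=DP_1+\cdots+DP_k$ and $J_0=0$. We show by induction on $k$ that every
nonzero $p\in J_k$ has the following properties:
\begin{itemize}
\item[(i)] $\lm(p)$ is divisible by $\lm(P_i)$ for some $i\leq k$;
\item[(ii)] $\sigma(p)$ lies in the ideal
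$\langle\sigma(P_1),\ldots,\sigma(P_k)\rangle$ of $\C[x,\xi]$.
\end{itemize}
The case $k=0$ is vacuous, and (ii) for $k=m$ is the proposition.

Let $k\geq1$. We may assume $p\notin J_{k-1}$, so that $A\neq0$ in every
expression
\[
p=AP_k+r,\qquad A\in D,\quad r\in J_{k-1}.
\]
Choose one in which $\lm(A)$ is least. Then no $\lm(P_i)$ with $i<k$ divides
$\lm(A)$. Otherwise $CP_i$ would have the same leading term as $A$ for a
suitable $C=\gamma x^\alpha\partial^\beta$, $\gamma\in\C$, and
\[
p=(A-CP_i)P_k+(r+CP_iP_k)
\]
would contradict our choice, since $CP_iP_k\in J_{k-1}$ by
Proposition \ref{prop:comm}. By coprimality, no $\lm(P_i)$ with $i<k$ divides
$\lm(AP_k)=\lm(A)\lm(P_k)$ either.

If $r=0$, then (i) and (ii) are clear. If $r\neq0$, the induction hypothesis
(i) for $r$ now shows that $\lm(r)\neq\lm(AP_k)$. So $\lm(p)$ is the larger of
these two monomials, which proves (i). For the same reason the symbols of
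$AP_k$ and $r$ cannot cancel. Thus $\sigma(p)$ is $\sigma(A)\sigma(P_k)$, or
$\sigma(r)$, or their sum, and (ii) follows from the induction hypothesis (ii)
for $r$.
\QED

\section{Characteristic vectors and the singular locus}\label{sec:main}

\begin{theorem}\label{th:main}
For all $a,b,c_1,\ldots,c_m\in\C$, we have
\[
\Sing(I(m))=\Sing(J(m))=S.
\]
\end{theorem}

{\it Proof}\/.
By (\ref{eq:monotone}) and Proposition \ref{prop:upper},
$\Sing(J(m))\subseteq\Sing(I(m))\subseteq S$.
It remains to prove $S\subseteq\Sing(J(m))$.
By Proposition \ref{prop:char} and (\ref{eq:symbols}), the variety $\Ch(J(m))$
is defined by
\begin{equation}\label{eq:ch}
x_1\xi_1^2=\cdots=x_m\xi_m^2=s^2 .
\end{equation}
Given $x\in S$, we must find a solution $\xi\neq0$ of (\ref{eq:ch}).
If $x_i=0$ for some $i$, take the $i$-th unit vector for $\xi$; then every
member of (\ref{eq:ch}) is $0$.
Otherwise (\ref{eq:t}) holds with all $t_i\neq0$, and we take $\xi_i=1/t_i$.
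Then $s=t_1+\cdots+t_m=1$, and every member of (\ref{eq:ch}) is $1$.
\QED

The statement about $I(m)$ is the main theorem of \cite{HT}. The statement
about $J(m)$ shows in addition that the hyperplanes $x_i=0$ remain singular
after the factor $x_i$ is removed from $\ell_i$. The argument of \cite{HT} for
these hyperplanes makes use of that factor.

\end{document}
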